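# A short proof of the Pfaffian correlation formula for real random matrices of odd and even size

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove the Pfaffian formula for all real, complex and mixed eigenvalue correlations of the real Ginibre ensemble of odd size, in the form given by Forrester and Mays. The same argument covers even size, general weights and the $\beta=1$ ensembles on the line. Give a real eigenvalue charge 1 and a conjugate pair charge 2. The total charge is fixed, so the correlation functions satisfy a recurrence that determines them from the joint density. Row expansion shows that one explicit Pfaffian satisfies the same recurrence.

## 1. Introduction

### Known results

For $\beta=1$ ensembles on the line, the Pfaffian formula grew out of Dyson's work [7]. General weights are treated in [16] for even $N$ and in [13, 1] for odd $N$.

For the real Ginibre ensemble, the joint eigenvalue density is due to Lehmann and Sommers [15] and Edelman [8]. The correlations for even $N$ were found by Forrester and Nagao [11], Sommers [21], and Borodin and Sinclair [3]; see [4] for a survey. There are three main approaches to odd $N$.

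- **Sommers and Wieczorek [22]** write the generating functional as a Grassmann integral with an extra variable and expand it in diagrams. They identify the kernel from previously known one-point densities.
- **Forrester and Mays [9]** start from the theorem for even $N$ and send one eigenvalue to infinity.
- **Sinclair [20]** gives the most elementary proof I know. He starts from his Pfaffian formula for the partition function, summed over the number of real eigenvalues [19], and perturbs the measure by point masses. He then applies Rains's Pfaffian Cauchy–Binet identity, expands $\operatorname{Pf}(J+K)$ in minors, and compares coefficients. A related treatment uses Fredholm Pfaffians [17].

### What is new

The formula is known; the contribution is its proof. Each approach above first evaluates a generating function and then extracts the correlations from it, either directly or through the even case. We remove both stages.

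The proof uses no de Bruijn-type integration formula, Cauchy–Binet identity, Fredholm expansion, Grassmann calculus or limit, and it does not assume the even case. It integrates a Pfaffian over a single point, and the resulting integrals are matrix entries by definition. The only imported random matrix result is the joint density, which is also the starting point of the earlier proofs. The Ginibre skew-orthogonal polynomials are verified in Section 5.

The strategy is Dyson's downward induction [7]. Rains [18, Theorem 1.1] gave a general version of it for an even number of particles of one species. Forrester and Mays [9, §2.5] state that this strategy is not available for the real Ginibre ensemble, and Dyson's integration theorem does fail when the number of real eigenvalues is fixed [2]. The observation here is that the induction works if one integrates over both species at once, weighted by charge. It becomes a few lines long if one does so before inverting the moment matrix.

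Several ingredients have precedents. The extra row for odd size is de Bruijn's [6], and its interpretation as a point at infinity underlies [9]. Bordered moment Pfaffians are familiar, for example from [14]. Charge-weighted sum rules were derived *from* the limiting correlations in [10, §4.4]. We use a finite-$N$ sum rule in the opposite direction.

## 2. Statement

Let $\mathbb H$ be the open upper half-plane and $X=\mathbb R\cup\mathbb H$. Define the charge by $c(t)=1$ on $\mathbb R$ and $c(t)=2$ on $\mathbb H$. For a list $\mathbf z=(z_1,\dots,z_n)$ in $X$, put $c(\mathbf z)=\sum_i c(z_i)$. Let $\mu$ be length on $\mathbb R$ plus **twice** area on $\mathbb H$.

Fix $N\ge1$ and a measurable weight $\omega:\mathbb C\to\mathbb C$ with $\omega\ge0$ on $\mathbb R$ and $\omega(\bar w)=\overline{\omega(w)}$. Assume

$$
\int_{\mathbb R}(1+|x|)^{N-1}\omega(x)\,dx<\infty,\qquad
\int_{\mathbb H}(1+|w|)^{2N-2}|\omega(w)|^2\,d^2w<\infty .
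$$

These bounds make all integrals in Sections 2–4 absolutely convergent.

Suppose $\mathbf z$ consists of $x_1,\dots,x_l\in\mathbb R$ and $w_1,\dots,w_m\in\mathbb H$, with $l+2m=N$. Put

$$
W(\mathbf z)=2^m\,\bigl|\Delta(w_1,\bar w_1,\dots,w_m,\bar w_m,x_1,\dots,x_l)\bigr|\prod_i\omega(x_i)\prod_j|\omega(w_j)|^2,
$$

where $\Delta(\zeta)=\prod_{a<b}(\zeta_b-\zeta_a)$. The ensemble has density $W/(Z\,l!\,m!)$ on each sector $\mathbb R^l\times\mathbb H^m$. The constant $Z$ is the same for all sectors and is assumed positive. There are two main examples.

- **Real Ginibre.** By [15, 8], the eigenvalues of an $N\times N$ matrix of independent standard real Gaussians have this law, with
$$\omega(z)=e^{-z^2/2}\sqrt{\operatorname{erfc}(\sqrt2\,|\operatorname{Im}z|)}. \tag{1}$$
- **$\beta=1$ on the line.** Take $\omega=e^{-V}$ on $\mathbb R$ and $\omega=0$ elsewhere.

The correlation functions are

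$$
\rho(\mathbf z)=\frac1Z\sum_{a+2b=N-c(\mathbf z)}\frac1{a!\,b!}\int_{\mathbb R^a\times\mathbb H^b}W(\mathbf z,\mathbf y)\,d\mathbf y . \tag{2}
$$

Thus $\rho(\varnothing)=1$, $\rho=W/Z$ at charge $N$, and $\rho=0$ at charge greater than $N$.

Put $\varepsilon(s,t)=\frac12\operatorname{sgn}(s-t)$ for $s,t\in\mathbb R\cup\{-\infty\}$, with $\varepsilon(s,s)=0$. Put $\varepsilon(s,t)=0$ if either point is in $\mathbb H$. For a polynomial $f$ of degree less than $N$, let $q_f=\omega f$ and

$$
\tau_f(s)=\begin{cases}\displaystyle\int_{\mathbb R}q_f(t)\,\varepsilon(t,s)\,dt,& s\in\mathbb R\cup\{-\infty\},\\[6pt] i\,q_f(\bar s),& s\in\mathbb H.\end{cases}
$$

The usual skew product is

$$
\begin{aligned}
\langle f,g\rangle&=\int_X(q_f\tau_g-\tau_fq_g)\,d\mu\\
&=\iint_{\mathbb R^2}q_f(x)q_g(y)\operatorname{sgn}(y-x)\,dx\,dy
+2i\int_{\mathbb H}\bigl(q_f(w)q_g(\bar w)-q_f(\bar w)q_g(w)\bigr)\,d^2w .
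\end{aligned}\tag{3}
$$

Let $p_0,\dots,p_{N-1}$ be monic skew-orthogonal polynomials with $\deg p_j=j$. This means that $\langle p_{2k},p_{2k+1}\rangle=r_k$, and all other products $\langle p_i,p_j\rangle$ with $i<j$ vanish.

For even $N$, put $f_j=p_j$. For odd $N$, put $\nu_j=\frac12\int_{\mathbb R}\omega p_j$, $\nu=\nu_{N-1}$, and

$$
f_j=p_j-\frac{\nu_j}{\nu}\,p_{N-1}\quad(0\le j\le N-2),\qquad f_{N-1}=p_{N-1}. \tag{4}
$$

Write $q_j=q_{f_j}$ and $\tau_j=\tau_{f_j}$, and let $\chi$ be the indicator function of $\mathbb R$.

**Theorem 1.** *The numbers $r_k$, and $\nu$ when $N$ is odd, are nonzero. For all $z_1,\dots,z_n\in X$,*

$$
\rho(z_1,\dots,z_n)=\operatorname{Pf}\bigl[K(z_i,z_j)\bigr]_{i,j=1}^n,\qquad
K(s,t)=\begin{pmatrix}D(s,t)&S(s,t)\\-S(t,s)&I(s,t)\end{pmatrix},
$$

*where, with sums over $0\le k<\lfloor N/2\rfloor$,*

$$
\begin{aligned}
D(s,t)&=\sum_k\frac2{r_k}\bigl(q_{2k}(s)q_{2k+1}(t)-q_{2k+1}(s)q_{2k}(t)\bigr),\\
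S(s,t)&=\sum_k\frac2{r_k}\bigl(q_{2k}(s)\tau_{2k+1}(t)-q_{2k+1}(s)\tau_{2k}(t)\bigr)+\kappa(s,t),\\
I(s,t)&=\sum_k\frac2{r_k}\bigl(\tau_{2k}(s)\tau_{2k+1}(t)-\tau_{2k+1}(s)\tau_{2k}(t)\bigr)+\varepsilon(s,t)+\theta(s,t).
\end{aligned}
$$

*For even $N$, $\kappa=\theta=0$. For odd $N$,*

$$
\kappa(s,t)=\frac{q_{N-1}(s)\chi(t)}{2\nu},\qquad
\theta(s,t)=\frac{\tau_{N-1}(s)\chi(t)-\chi(s)\tau_{N-1}(t)}{2\nu}.
$$

*For the Ginibre weight (1) one may take*

$$
p_{2k}=z^{2k},\qquad p_{2k+1}=z^{2k+1}-2kz^{2k-1},\qquad r_k=2\sqrt{2\pi}\,(2k)!. \tag{5}
$$

For odd $N$, the two examples give Theorems 4.2 and 2.5 of [9]. Section 6 matches the notation.

## 3. The correlation function is a bordered Pfaffian

We use the definition of the Pfaffian as a signed sum over perfect matchings, the rule $\operatorname{Pf}(U^{\mathsf T}MU)=\det U\operatorname{Pf}M$, and row expansion (see [5]).

To state the expansion, let $C$ be the antisymmetric matrix of cofactors of $M$, so that $C_{ab}=\partial\operatorname{Pf}M/\partial M_{ab}$ for $a<b$. Expanding along row $a$ gives

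$$
\sum_bM_{ab}C_{ab}=\operatorname{Pf}M. \tag{6}
$$

Expanding along two appended columns $u,v$ gives

$$
\operatorname{Pf}\begin{pmatrix}M&u&v\\-u^{\mathsf T}&0&0\\-v^{\mathsf T}&0&0\end{pmatrix}=-\sum_{a,b}u_av_b\,C_{ab}. \tag{7}
$$

In this section $f_0,\dots,f_{N-1}$ is **any** basis of the polynomials of degree less than $N$. We again write $q_j=q_{f_j}$ and $\tau_j=\tau_{f_j}$.

Define an antisymmetric matrix $M(\mathbf z)$ with rows and columns labelled, in order, by

$$
0,\dots,N-1,\quad *,\quad z_1',z_1'',\ \dots,\ z_n',z_n''.
$$

Each entry of the list $\mathbf z$ receives two labels. The label $*$ stands for $(-\infty)''$ and is present only when $N$ is odd. The entries are

$$
M_{jk}=-\tfrac12\langle f_j,f_k\rangle,\qquad M_{j,s'}=q_j(s),\qquad M_{j,s''}=\tau_j(s),
$$

$$
M_{s'',t''}=\varepsilon(s,t),\qquad M_{s',t'}=M_{s',t''}=0 .
$$

Put $F(\mathbf z)=\operatorname{Pf}M(\mathbf z)$. Moving two adjacent labels together is an even permutation, so $F$ is symmetric in the points.

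**Proposition 2.** *$F(\varnothing)\ne0$, and $\rho(\mathbf z)=F(\mathbf z)/F(\varnothing)$ for every $\mathbf z$.*

*Proof.* Split the labels into three sets:

- $P=\{0,\dots,N-1\}$;
- $Q$, containing $x'$ for each real point $x$, and both $w'$ and $w''$ for each point $w\in\mathbb H$;
- $T$, containing $x''$ for each real point $x$, and $*$ if present.

Then $|Q|=c(\mathbf z)$, and **the rows in $Q$ vanish outside the columns in $P$**.

**Step 1: charge at least $N$.** A matching that contributes to $F$ must pair every label of $Q$ with a label of $P$. Hence $F(\mathbf z)=0$ if $c(\mathbf z)>N$.

If $c(\mathbf z)=N$, the matching pairs $Q$ with all of $P$, and $T$ with itself. Number the real points so that $x_1\le\dots\le x_l$, and reorder the labels as

$$
P;\qquad w_1',w_1'',\dots,w_m',w_m'',\ x_1',\dots,x_l';\qquad x_l'',\dots,x_1'',\ * .
$$

This permutation is even: move every pair to the left of $*$, then successively nest each real pair inside the previous one. Therefore

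$$
F(\mathbf z)=(-1)^{N(N-1)/2}\det M_{PQ}\,\operatorname{Pf}M_{TT}.
$$

Let $d\ne0$ be the determinant of the basis $(f_j)$ with respect to the monomials. Vandermonde's formula gives

$$
\det M_{PQ}=d\,i^m\Delta(w_1,\bar w_1,\dots,x_1,\dots,x_l)\prod_i\omega(x_i)\prod_j|\omega(w_j)|^2=d\,2^{-m}W(\mathbf z).
$$

Here $i^m\Delta\ge0$, because $i(\bar w_j-w_j)>0$, the real differences are nonnegative, and the other factors occur in conjugate pairs.

If two real points coincide, both $F$ and $W$ vanish. Otherwise $M_{TT}$ has order $2h$, where $h=\lceil N/2\rceil-m$, and all its entries above the diagonal equal $\frac12$. Its row expansion is an alternating sum of an odd number of equal terms, so $\operatorname{Pf}M_{TT}=2^{-h}$ by induction. Thus in every sector

$$
F=\gamma W,\qquad \gamma=(-1)^{N(N-1)/2}\,2^{-\lceil N/2\rceil}d\ne0 .
$$

We have shown that $F(\mathbf z)=\gamma Z\rho(\mathbf z)$ whenever $c(\mathbf z)\ge N$.

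**Step 2: the sum rule.** We claim that

$$
\int_XF(\mathbf z,t)\,d\mu(t)=\bigl(N-c(\mathbf z)\bigr)F(\mathbf z). \tag{8}
$$

Let $C$ be the cofactor matrix of $M=M(\mathbf z)$. For sets of labels $A,B$, write

$$
[A,B]=\sum_{a\in A,\ b\in B}M_{ab}C_{ab}=[B,A].
$$

Summing (6) over the rows in $P$, and then over the rows in $Q$, gives

$$
[P,P]+[P,Q]+[P,T]=N\,F(\mathbf z),\qquad [P,Q]=c(\mathbf z)\,F(\mathbf z). \tag{9}
$$

Adding the point $t$ appends the columns $t'$ and $t''$. By (7),

$$
F(\mathbf z,t)=-\sum_{j,k\in P}q_j(t)\tau_k(t)\,C_{jk}+\sum_{j\in P,\ s''\in T}q_j(t)\,\varepsilon(t,s)\,C_{j,s''}.
$$

Integrate against $\mu$. Since $C$ is antisymmetric, the first term gives $-\frac12\sum_{j,k}\langle f_j,f_k\rangle C_{jk}=[P,P]$. By the definition of $\tau$, the second gives $\sum\tau_j(s)C_{j,s''}=[P,T]$. Now (8) follows from (9).

**Step 3: induction.** The function $\rho$ also satisfies (8). Indeed, when $\rho(\mathbf z,t)$ is integrated against $\mu$, real $t$ produces the $(a,b)$ term of (2) with a factor $a$, and $t\in\mathbb H$ produces it with a factor $2b$. These factors add up to $N-c(\mathbf z)$.

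For $c(\mathbf z)<N$, the recurrence determines the value at $\mathbf z$ from values at higher charge. Step 1 and downward induction on the charge give $F=\gamma Z\rho$ everywhere. In particular $F(\varnothing)=\gamma Z\ne0$. ∎

## 4. Reading off the kernel

First take the basis $(p_j)$ in Proposition 2. For even $N$ we get $F(\varnothing)=\prod_k(-r_k/2)$.

For odd $N$, the polynomial $p_{N-1}$ is skew-orthogonal to every $p_j$. So the only possibly nonzero entry in row $N-1$ of $M(\varnothing)$ is $M_{N-1,*}=\nu$, and $F(\varnothing)=\nu\prod_k(-r_k/2)$. Since $F(\varnothing)\ne0$, this proves the nonvanishing in Theorem 1.

Now take the basis $(f_j)$ of Theorem 1. The substitution (4) leaves all skew products unchanged and makes $M_{j,*}=0$ for $j<N-1$. Hence

$$
A:=M(\varnothing)=\bigoplus_k\Bigl(-\frac{r_k}2J\Bigr)\ \oplus\ \nu J,\qquad J=\begin{pmatrix}0&1\\-1&0\end{pmatrix}.
$$

Since $J^{-1}=-J$,

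$$
u^{\mathsf T}A^{-1}v=\sum_k\frac2{r_k}(u_{2k}v_{2k+1}-u_{2k+1}v_{2k})-\frac1\nu(u_{N-1}v_*-u_*v_{N-1}). \tag{10}
$$

The terms containing $\nu$ are absent for even $N$.

Write $M(\mathbf z)=\begin{pmatrix}A&B\\-B^{\mathsf T}&E\end{pmatrix}$. Congruence by $\begin{pmatrix}1&-A^{-1}B\\0&1\end{pmatrix}$ clears the off-diagonal blocks. Proposition 2 then becomes

$$
\rho(\mathbf z)=\operatorname{Pf}\bigl(E+B^{\mathsf T}A^{-1}B\bigr).
$$

The columns $s'$ and $s''$ of $B$ are

$$
\bigl(q_0(s),\dots,q_{N-1}(s),\,0\bigr)^{\mathsf T},\qquad
\bigl(\tau_0(s),\dots,\tau_{N-1}(s),\,-\tfrac12\chi(s)\bigr)^{\mathsf T},
$$

with the last coordinate omitted for even $N$. The matrix $E$ contributes only $\varepsilon(s,t)$, in position $(s'',t'')$. By (10), the entries of $E+B^{\mathsf T}A^{-1}B$ in positions $(s',t')$, $(s',t'')$ and $(s'',t'')$ are $D(s,t)$, $S(s,t)$ and $I(s,t)$. This proves Theorem 1 apart from (5).

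## 5. The Ginibre polynomials

Formula (5) is due to Forrester and Nagao [11, 12] and is quoted in [9]. We include a proof for completeness. As in [12], it reduces the skew product to a Gaussian integral over the plane.

**Lemma 3.** *For the weight (1) and all polynomials $f,g$,*

$$
\langle f,\ zg-g'\rangle=2\sqrt{2/\pi}\int_{\mathbb C}f(w)g(\bar w)\,e^{-|w|^2}\,d^2w .
$$

*Proof.* Put $\varphi=e^{-z^2/2}f$ and $\psi=e^{-z^2/2}g$, so that $e^{-z^2/2}(zg-g')=-\psi'$. The integral over $\mathbb R^2$ in (3) equals $2\int_{\mathbb R}\varphi\psi$.

For $w=x+iy$, put $U_1=\varphi(w)\psi(\bar w)$ and $U_2=\varphi(\bar w)\psi(w)$. Then

$$
(\partial_y-i\partial_x)U_1=-2i\,\varphi(w)\psi'(\bar w),\qquad
(\partial_y+i\partial_x)U_2=2i\,\varphi(\bar w)\psi'(w).
$$

The $x$-derivatives integrate to zero. So the term over $\mathbb H$ in (3) equals

$$
\int_{\mathbb H}\operatorname{erfc}(\sqrt2y)\,\partial_y(U_1+U_2)\,d^2w
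=-2\int_{\mathbb R}\varphi\psi+2\sqrt{2/\pi}\int_{\mathbb H}e^{-2y^2}(U_1+U_2)\,d^2w .
$$

The bound $\operatorname{erfc}(\sqrt2y)\le e^{-2y^2}$ justifies the integration by parts. The boundary term cancels the contribution from $\mathbb R^2$. Finally, $e^{-2y^2}U_1=f(w)g(\bar w)e^{-|w|^2}$, and $U_2$ supplies the same integral over the lower half-plane. ∎

Since $\int_{\mathbb C}w^j\bar w^ke^{-|w|^2}d^2w=\pi k!\,\delta_{jk}$, taking $g=z^{2k}$ gives

$$
\langle z^j,p_{2k+1}\rangle=2\sqrt{2\pi}\,(2k)!\,\delta_{j,2k}.
$$

Hence $\langle p_{2j},p_{2k+1}\rangle=r_k\delta_{jk}$ and $\langle p_{2j+1},p_{2k+1}\rangle=0$. For two even polynomials, the reflection $z\mapsto-\bar z$ reverses the sign of both integrals in (3), so $\langle p_{2j},p_{2k}\rangle=0$. This proves (5) and completes the proof of Theorem 1. ∎

## 6. Comparison with the notation of Forrester and Mays

**Real Ginibre.** For odd $N$, our $f_j,q_j,\tau_j,\nu_j$ are the quantities $\hat p_j,\hat q_j,\hat\tau_j,\nu_{j+1}$ of [9, Theorem 4.2], with their test function $u$ equal to 1. The functions $D,S,I,\kappa,\theta$ then agree term by term. In the arXiv text of that theorem, the exponentials $e^{+z^2/2}$ should read $e^{-z^2/2}$, as they do in its appendix, and the definition of $\hat p_j$ should include $j=0$.

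**$\beta=1$ on the line.** The skew product of [9, §2.4] is half of (3). So in [9, Theorem 2.5] the norms are our $r_k/2$, the constant $\hat r_{(N-1)/2}$ is our $\nu$, and $\hat\Phi_j=-\tau_j$. It follows that

$$
D^{\rm odd}=D,\qquad S^{\rm odd}(x,y)=S(y,x),\qquad \tilde I^{\rm odd}=-I .
$$

The $2\times2$ block in the Pfaffian form of [9, §3.1] is therefore $JK(x,y)J^{\mathsf T}$. It gives the same Pfaffians as $K$, because $\det J=1$.

**A check at $N=3$.** For odd $N$ the proof also gives $Z=F(\varnothing)/\gamma=2\nu\prod_kr_k$. For the Ginibre weight and $N=3$ this is $4\pi$, which agrees with the known constant $2^{N(N+1)/4}\prod_{j=1}^N\Gamma(j/2)$. Here $f_0=1-z^2$ and $f_1=z$, so for $w=x+iy\in\mathbb H$,

$$
\rho(w)=S(w,w)=\sqrt{2/\pi}\;y\,e^{y^2-x^2}\operatorname{erfc}(\sqrt2y)\,(1+|w|^2).
$$

This is Edelman's density of complex eigenvalues [8].
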